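\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\unit}{\mathrm{unit}}

\title[Lipschitz stratification in codimension 2]
{A short proof of the Lipschitz stratification theorem for complex
hypersurfaces in codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Parusi\'nski and P\u aunescu: in a
generically linearly Zariski equisingular family of surface singularities in
$\C^3$, isolated or not, the singular set and the generic polar curves determine
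a Lipschitz stratification in Mostowski's sense. Consequently, flows of Lipschitz
vector fields trivialize the family. The proof rests on an explicit
parameterization of the hypersurface around an arbitrary arc. It uses neither
polar wedges nor arc-wise analytic trivializations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zariski equisingularity is a condition on discriminants, and one would like to
know how much of the metric geometry of a singularity it controls. The Lipschitz
stratifications of Mostowski \cite{M85} are a natural test, since they give
bi-Lipschitz triviality along the strata by integration of vector fields. Henry
and Mostowski conjectured that, for a Zariski equisingular family of surfaces in
$\C^3$, such a stratification is obtained from the singular set and the generic
polar curves. The case of one surface is due to Mostowski \cite{M88}, and
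Neumann and Pichon \cite{NP} announced bi-Lipschitz triviality for families of
normal surfaces. Parusi\'nski and P\u aunescu \cite{PP23} proved the conjecture.
This paper gives a simpler proof of their theorem, in its full generality.

The proof in \cite{PP23}, the only earlier one known to us, divides the
hypersurface into two regions. The first consists of the polar wedges of
\cite{BNP,NP}, on which all stratified Lipschitz vector fields are described. The
second is covered by quasi-wings, built with the arc-wise analytic
trivializations of \cite{PP17}. Vector fields are then carried from one region to
the other, across a change of projection.

We treat all arcs by one argument. Given an arc, we take the nearest branch of the
singular or polar locus and write down a quasi-wing by a formula centred on that
branch. The projection is allowed to depend on the arc, but the centre and the
width of the quasi-wing always refer to the original stratification. A
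comparison of leading coefficients shows that the quasi-wing agrees with the
branch up to an error of the order of its width, for all values of the
parameters. This is Proposition \ref{prop:wing}. By differentiating it we obtain
two estimates on tangent spaces, and these give the theorem.

Several ingredients are borrowed. Quasi-wings and the reduction to arcs originate
in \cite{M85}; see also \cite{HY}. From \cite{PP23} we take the pencil of
projections, the choice of a generic member of it for each arc, the use of the
Puiseux theorem over a wedge, and the vector fields $x\partial_x$, $\partial_t$,
$\partial_v$. The facts on polar curves in Section \ref{sec:polar} are also known,
and we reprove them. The new steps are the construction in Section
\ref{sec:wings} and the direct passage from it to the theorem. No result of
\cite{PP23} is assumed. Beyond standard local analytic geometry and the curve
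selection lemma, we quote only the general results stated in Section
\ref{sec:setup}.

\section{Set-up and statement of results}\label{sec:setup}

Let $f(x,y,z,t)$ be a holomorphic germ at the origin of $\C^3\times\C^l$ which
vanishes on $T=\{0\}\times\C^l$ and for which the germs $f_t=f(\cdot,t)$ are
reduced. Put
$$
\XX=\{f=0\},\qquad \XX_t=\{f_t=0\},\qquad S=\{f=\partial_zf=0\}.
$$
Thus $S$ consists of the singular set of $\XX$ and the polar set of the projection
along the $z$-axis. The terms in the following statement are explained in the
next two subsections.

\begin{thm}[{\cite[Theorem 2.1]{PP23}}]\label{thm:main}
A generically linearly Zariski equisingular family satisfies the Transversality
Assumptions after a generic linear change of $x,y,z$. Whenever $f$ satisfies
these assumptions, the following hold.
\begin{enumerate}
\item Near the origin, $\{\XX\setminus S,\ S\setminus T,\ T\}$ is a Lipschitz
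stratification of $\XX$ in the sense of Mostowski.
\item There is a bi-Lipschitz homeomorphism $\Phi:\Omega_0\times U\to\Omega$
between neighbourhoods of the origin in $\C^3\times\C^l$ which preserves $t$, is
the identity for $t=0$, and maps $\XX_0\times U$ onto $\XX$. It is obtained by
integrating Lipschitz vector fields.
\end{enumerate}
\end{thm}

Let $N$ be the multiplicity of $f_0$. If $N=1$ and the $z$-axis is transverse to
$\XX_0$, then $\XX$ is a graph $z=h(x,y,t)$, the set $S$ is empty, and the strata
are $\XX\setminus T$ and $T$. Replacing $z$ by $z-h$ makes $\XX$ and $T$ linear, so
this case is trivial. From now on $N\ge2$.

\subsection{Zariski equisingularity}

We call a holomorphic germ \emph{monomial} in a variable $u$ if it is a power of
$u$ times a unit. Equivalently, it has no zeros outside $u=0$.

Let $g(x,y,\lambda)=0$ be a family of plane curves, where $g(0)=0$ and the
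$y$-axis is not tangent to the curve $g(x,y,0)=0$. We use equisingularity in the
form of \emph{Zariski's criterion} \cite{Z65}: the germs of these curves at the
origin form an equisingular family if and only if $g(0,0,\lambda)\equiv0$ and the
reduced Weierstrass polynomial of $g$ in $y$ has a discriminant that is monomial
in $x$.

The family $\XX_t$ is \emph{Zariski equisingular} if the discriminant of the
Weierstrass polynomial of $f$ in $z$ defines an equisingular family of plane
curves with parameter $t$. It is \emph{generically linearly Zariski
equisingular} if this holds for a dense open set of linear coordinate systems on
$\C^3$.

To let the projection vary in a pencil, set
$$
F(x,Y,z,b,t)=f(x,Y+bz,z,t).
$$
Let $W$ be the Weierstrass polynomial of $F$ in $z$, and let $\Delta(x,Y,b,t)$ be
its discriminant.

\medskip
\noindent\textbf{Transversality Assumptions.}
\begin{enumerate}
\item[(T1)] The $z$-axis is not in the tangent cone of $\XX_0$, so $\deg W=N$.
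\item[(T2)] The $Y$-axis is not tangent to the curve $\Delta(x,Y,0,0)=0$.
\item[(T3)] The curves $\Delta=0$ form an equisingular family with parameter
$(b,t)$.
\end{enumerate}

\medskip
In \cite{PP26} these conditions are called $\nu$-transverse Zariski
equisingularity. The assumptions of \cite{PP23} include a further condition, on
limits of tangent spaces, which we shall not need.

\begin{lemma}\label{lem:generic}
A generically linearly Zariski equisingular family satisfies
{\rm(T1)--(T3)} for a dense open set of linear coordinate systems.
\end{lemma}

\begin{proof}
Let $O\subset GL_3(\C)$ be any nonempty open set of coordinate changes $g$ after
which (T1) holds and the family is Zariski equisingular. It suffices to find a
nonempty open subset of $O$ on which (T2) and (T3) hold. Let $\Delta_g(x,y,t)$ be
the discriminant after the change $g$, and let $g_0$ minimize
$\ord_y\Delta_g(0,y,0)$ on $O$. By semicontinuity this order is constant near
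$g_0$. Moreover (T2) holds there, for otherwise a substitution $x\mapsto x+ay$
with $a$ small would lower the order.

Let $P(x,y,t,g)$ be the reduced Weierstrass polynomial of $\Delta_g(x,y,t)$ at
$(0,g_0)$. Write its discriminant as $x^r\delta(x,t,g)$ with
$\delta(0,t,g)\not\equiv0$, and choose $g_1$ near $g_0$ with
$\delta(0,t,g_1)\not\equiv0$. Then $P(\cdot,g_1)$ is reduced, and it is a
Weierstrass polynomial because the order above is constant. Zariski's criterion
for $g_1$ gives $\delta(0,0,g_1)\ne0$. By the same criterion, $\Delta_g=0$ is
equisingular with parameter $(t,g)$ near $(0,g_1)$. This gives (T3) for all $g$
near $g_1$.
\end{proof}

Part (a) of the next lemma is the classical Puiseux theorem with parameters; see
for instance \cite[Section 2]{PP17}.

\begin{lemma}\label{lem:puiseux}
Let $P(x,z,\lambda)$ be a Weierstrass polynomial in $z$ whose discriminant is
monomial in $x$.
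\begin{enumerate}
\item[(a)] For some $n\ge1$, the roots of $P(u^n,z,\lambda)$ are holomorphic germs
in $(u,\lambda)$, and their pairwise differences are monomial in $u$.
\item[(b)] If $P(0,0,\lambda)\equiv0$ and the $z$-axis is not tangent to the curve
$P(x,z,0)=0$, then these roots are divisible by $u^n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of {\rm(b)}]
For $\lambda=0$ the roots are $O(u^n)$. Their differences are monomial, and hence
divisible by $u^n$. So the roots coincide on $u=0$, and they vanish there because
$P(0,0,\lambda)\equiv0$. Their sum is holomorphic in $(x,\lambda)$ and vanishes on
$x=0$, so it too is divisible by $u^n$. Each root is a linear combination of the
sum and the differences.
\end{proof}

\subsection{Lipschitz stratification}

Let $\emptyset=X^{l-1}\subset X^l\subset\dots\subset X^m=X$, with
$X^l\neq\emptyset$, be a filtration by analytic sets such that each
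$X^j\setminus X^{j-1}$ is empty or a manifold of dimension $j$. A vector field on
a subset of $X$ is \emph{stratified} if it is tangent to these manifolds. As in
\cite{PP23}, we use Mostowski's conditions in the following equivalent form.

\begin{prop}[{\cite[Proposition 1.5]{P88}}]\label{prop:criterion}
Each of the following properties, with a constant $C$ depending only on the
filtration, characterizes Lipschitz stratifications. Here $w$ is any stratified
vector field on $B$ that is $L$-Lipschitz and bounded by $K$ on $B\cap X^l$.
\begin{enumerate}
\item[(a)] If $X^{j-1}\subset B\subset X^j$, then $w$ has a stratified
$C(L+K)$-Lipschitz extension to $X^j$.
\item[(b)] If $q,q'\in X^j$ and $B=X^{j-1}\cup\{q\}$, then $w$ has a stratified
$C(L+K)$-Lipschitz extension to $B\cup\{q'\}$.
\end{enumerate}
\end{prop}

\subsection{Notation and conventions}

We assume (T1)--(T3) from now on. We write $\alpha\lesssim\beta$ if
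$\alpha\le C\beta$ near the origin for some constant $C$, and $\alpha\sim\beta$ if
also $\beta\lesssim\alpha$. In an estimate along arcs, the constant may depend on
the arcs. Unless another variable is named, monomial means monomial in $u$. We
sometimes \emph{ramify}, that is, replace $u$ by a power of $u$. This multiplies
all exponents of $u$ by the same integer, and we keep their names.

\section{Families of polar curves}\label{sec:polar}

By (T2) and (T3), Lemma \ref{lem:puiseux} applies to the reduced Weierstrass
polynomial of $\Delta$. Hence
\begin{equation}\label{eq:Delta}
\Delta(u^n,Y,b,t)=\unit\cdot\prod_{i\in I}\bigl(Y-Y_i(u,b,t)\bigr)^{e_i},
\end{equation}
where $I$ is a nonempty finite set of positive integers, each $Y_i$ is divisible
by $u^n$, and $Y_i-Y_j=u^{k_{ij}}\cdot\unit$ for $i\ne j$.

The first consequence is the equimultiplicity of the family.

\begin{lemma}\label{lem:cone}
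After ramification, the roots of $W(u^nv,u^n,z,0,t)$ are holomorphic germs in
$(u,v,t)$, divisible by $u^n$ and with monomial differences. Moreover
$|z|\lesssim|x|+|y|$ on $\XX$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta}, $|y|\lesssim|x|$ on $\{\Delta(x,y,0,t)=0\}$. So the germ
$\Delta(yv,y,0,t)$ has no zeros outside $y=0$. In view of (T1), both parts of
Lemma \ref{lem:puiseux} apply to $W(yv,y,z,0,t)$, with $y$ in place of $x$ and
$\lambda=(v,t)$. This proves the first claim. It follows that, if $c_j(x,y,t)$ is
the coefficient of $z^{N-j}$ in $W(x,y,z,0,t)$, then $y^j$ divides $c_j(yv,y,t)$.
Thus $c_j\in(x,y)^j$, which gives the second claim.
\end{proof}

The identity $z=-\partial_bY_i$ in the next lemma goes back to Brian\c con and
Henry \cite{BH} and to Teissier \cite{T82}. Part (b) is a form of the expansions
of polar curves found in \cite[Proposition 3.4]{BNP} and \cite[Section 3]{PP23}.
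Subscripts of $F$ denote partial derivatives, and we substitute $x=u^n$.

\begin{lemma}\label{lem:polar}
{\rm(a)} The set $\Gamma=\{F=F_z=0\}$ is the union of the graphs
$\Gamma_i=\{Y=Y_i,\ z=-\partial_bY_i\}$, $i\in I$.

{\rm(b)} Each $\partial_b^2Y_i$ is either identically zero or monomial.
\end{lemma}

\begin{proof}
(a) The set $\Gamma$ is defined by two equations and is finite over the
$(u,b,t)$-space, so it is a branched covering of that space. On a dense subset
it is therefore locally a holomorphic graph $Y=Y_i$, $z=Z(u,b,t)$. Differentiate
$F=0$ along such a graph with respect to $b$. As $F_b=zF_Y$, we get
$$
F_Y\cdot(\partial_bY_i+Z)=0.
$$
If $F_Y\not\equiv0$ on the graph, then $Z=-\partial_bY_i$. If $F_Y\equiv0$ on it,
then $(y,z)=(Y_i+bZ,Z)$ solves $f=\partial_yf=\partial_zf=0$. For fixed $(u,t)$
this system has finitely many solutions, so $Y_i+bZ$ and $Z$ do not depend on $b$.
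Again $Z=-\partial_bY_i$, and in this case $\partial_b^2Y_i\equiv0$.

By density, $\Gamma\subset\bigcup\Gamma_i$. For $u\ne0$ the roots $Y_i$ of $\Delta$
are distinct and $\Gamma$ has a point over each of them. Hence $\Gamma$ contains
every $\Gamma_i$.

(b) Differentiate $F_z=0$ along $\Gamma_i$ with respect to $b$. Since
$F_{zb}=F_Y+zF_{Yz}$ and $z=-\partial_bY_i$, we obtain
\begin{equation}\label{eq:second}
F_Y=F_{zz}\,\partial_b^2Y_i\qquad\text{on }\Gamma_i .
\end{equation}
Suppose $\partial_b^2Y_i\not\equiv0$. Then $F_Y\not\equiv0$ on $\Gamma_i$ by the
proof of (a), and so $F_YF_{zz}\not\equiv0$ on $\Gamma_i$ by \eqref{eq:second}.

Fix $(u,b,t)$ with $u\ne0$. By (a), the curves $F=0$ and $F_z=0$ in the
$(Y,z)$-plane have exactly one common point on the line $Y=Y_i$. Their
intersection number there is thus the order $e_i$ of the resultant $\Delta$ at
$Y_i$. So the Jacobian $F_YF_{zz}$ of $(F,F_z)$ is nonzero at this point if and
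only if $e_i=1$, a condition independent of $(u,b,t)$. Therefore $F_YF_{zz}$ has no
zeros on $\Gamma_i\cap\{u\ne0\}$. By \eqref{eq:second}, neither has
$\partial_b^2Y_i$.
\end{proof}

Write the Taylor expansion of $Y_i$ in $b$ as
\begin{equation}\label{eq:taylor}
Y_i=y_i(u,t)-b\,z_i(u,t)+R_i(u,b,t).
\end{equation}
By Lemma \ref{lem:polar}(b),
\begin{equation}\label{eq:R}
R_i\equiv0\qquad\text{or}\qquad R_i=b^2u^{m_i}\cdot\unit .
\end{equation}
By Lemma \ref{lem:polar}(a) with $b=0$, the points of $S$ over $(x,t)=(u^n,t)$ are
$$
p_i(u,t)=\bigl(u^n,\,y_i(u,t),\,z_i(u,t),\,t\bigr),\qquad i\in I.
$$
We also put $p_0(u,t)=(0,0,0,t)$. Since $\partial_b$ preserves divisibility by
powers of $u$, for distinct $i,j\in I$ we have
\begin{equation}\label{eq:contact}
u^n\text{ divides }p_i-p_0,\qquad
p_i-p_j=u^{k_{ij}}h_{ij}\ \text{ with }h_{ij}(0)\ne0,
\end{equation}
where $h_{ij}$ is a holomorphic map. In particular $S\cap\{x=0\}=T$, and
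$S\setminus T$ is a manifold of dimension $l+1$ with local coordinates $x,t$.

For $q=(u^n,y,z,t)$ we set
$$
d(q)=\min_{i\in I}\|q-p_i(u,t)\|,
$$
and we call a point $p_i(u,t)$ attaining this minimum a \emph{foot} of $q$. We work
in neighbourhoods of the form $|x|,\|t\|<\varepsilon$, $|y|,|z|<M\varepsilon$, with
$M$ fixed and so large that they contain the feet of all their points.

\section{Quasi-wings}\label{sec:wings}

We use the following variant of the quasi-wings of \cite{M85,PP23}.

\begin{defi}
Let $k\ge n$, and let $x_1,x_2,x_3$ be linear coordinates on $\C^3$. A
\emph{system of quasi-wings} is a collection of holomorphic germs, vanishing at
the origin and given in these coordinates by
$$
\phi_\tau(u,v,t)=\bigl(u^n,\ A(u,t)+u^kv,\ Z_\tau(u,v,t),\ t\bigr),
\qquad\tau=1,\dots,N,
$$
with two properties. The points $\phi_\tau(u,v,t)$ are exactly the points of $\XX$
with these values of $x_1,x_2,t$, and $Z_\tau-Z_\nu$ is monomial for $\tau\ne\nu$.
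\end{defi}

\begin{prop}\label{prop:wing}
Let $q(s)$ be a real analytic arc with $q(0)=0$ and $q(s)\in\XX\setminus S$ for
$s>0$. After ramification, there are a system of quasi-wings and an index
$i\in I\cup\{0\}$ such that:
\begin{enumerate}
\item $q(s)=\phi_1(u(s),v(s),t(s))$, where $(u(s),v(s),t(s))\to0$ as $s\to0$;
\item $d(q(s))\sim|u(s)|^k$;
\item $\phi_1(u,v,t)-p_i(u,t)$ is divisible by $u^k$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:cone}, $x(s)$ and $y(s)$ do not both vanish identically. If
$x(s)=o(y(s))$, that lemma already provides the system: take
$(x_1,x_2,x_3)=(y,x,z)$, $A=0$, $k=n$ and $i=0$. Indeed $v(s)=x(s)/y(s)\to0$, and
$d(q(s))\sim|y(s)|$ by \eqref{eq:contact}.

Otherwise $y(s)$ and $z(s)$ are $O(x(s))$. After complexifying, ramifying and
reparameterizing the arc, we can write it as
$q(u)=(u^n,y(u),z(u),t(u))$. Let
$$
k_j=\ord_u\bigl(q(u)-p_j(u,t(u))\bigr),\qquad j\in I,
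$$
and choose $i$ for which $k:=k_i$ is largest. Then $n\le k<\infty$, and (2) holds.
The triangle inequality and \eqref{eq:contact} give $k_j\le k_{ij}$ for $j\ne i$.
Let $(0,\eta,\zeta,0)$ be the coefficient of $u^k$ in $q(u)-p_i(u,t(u))$, and define
\begin{equation}\label{eq:wing}
\YY(u,v,b,t)=y_i(u,t)-b\,z_i(u,t)+u^k(\eta-b\zeta+v).
\end{equation}
By construction, there is a holomorphic $v(u,b)$ with $v(0,b)=0$ and
\begin{equation}\label{eq:onarc}
y(u)-bz(u)=\YY(u,v(u,b),b,t(u)).
\end{equation}
We show that, for every sufficiently small $b\ne0$, the part of $\XX$ lying over
$x=u^n$, $y-bz=\YY$ is the required system.

\medskip
\noindent\textbf{1. The discriminant is monomial.}
By \eqref{eq:taylor}, for $j\in I$,
$$
\YY-Y_j=u^k(\eta-b\zeta+v)+(Y_i-Y_j)-R_i .
$$
The first two terms are divisible by $u^{k_j}$. If $R_i$ is not, then $m_i<k_j$ in
\eqref{eq:R}, so $\YY-Y_j$ is monomial for each fixed small $b\ne0$.

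If $R_i$ is divisible by $u^{k_j}$, then $\YY-Y_j=u^{k_j}h(u,v,b,t)$ with $h$
holomorphic. Substituting $v=v(u,b)$ and $t=t(u)$, and using \eqref{eq:onarc}, we
find
$$
u^{k_j}h=\bigl(y(u)-y_j\bigr)-b\bigl(z(u)-z_j\bigr)-R_j .
$$
Here $b^2$ divides $R_j$. By the definition of $k_j$, the constant and linear terms
of $b\mapsto h(0,0,b,0)$ therefore do not both vanish. So $h(0,0,b,0)\ne0$ for
small $b\ne0$, and again $\YY-Y_j$ is monomial for each such $b$.

Fix such a $b$, small enough for all $j$. By \eqref{eq:Delta}, the Weierstrass
polynomial $W(u^n,\YY,z,b,t)$ has monomial discriminant. By Lemma
\ref{lem:puiseux}(a), after ramification its roots $Z_\tau(u,v,t)$ define a system
of quasi-wings in the coordinates $(x,y-bz,z)$. By \eqref{eq:onarc}, one of the
roots, say $Z_1$, restricts to $z(u)$ on the arc. This proves (1). By
\eqref{eq:wing}, assertion (3) now reduces to the divisibility of $Z_1-z_i$ by
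$u^k$.

\medskip
\noindent\textbf{2. Some $Z_\tau-z_i$ is divisible by $u^k$.}
Expand
\begin{equation}\label{eq:rescale}
f\bigl(u^n,\ y_i+u^k\lambda,\ z_i+u^k\mu,\ t\bigr)
\end{equation}
in powers of $u$, and let $G(\lambda,\mu,t)$ be the first nonzero coefficient. It
is a polynomial in $\lambda,\mu$ over $\C\{t\}$, and it depends neither on $b$ nor
on the ramification. Since $f\circ p_i=0$, it has no constant term. So its top
homogeneous part $G_r$ has degree $r\ge1$. For all but finitely many $b$ we have
$G_r(b,1,t)\not\equiv0$, and we may assume that our $b$ was chosen with this
property.

Substitute $\lambda=\eta-b\zeta+v+b\mu$ in \eqref{eq:rescale}. The first nonzero
coefficient then contains the term $G_r(b,1,t)\mu^r$, so it depends on $\mu$. On
the other hand, the substitution turns \eqref{eq:rescale} into
$$
F(u^n,\YY,z_i+u^k\mu,b,t)
=\unit\cdot\prod_{\tau=1}^N\bigl(u^k\mu-(Z_\tau-z_i)\bigr).
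$$
On $u=0$ the unit equals $(F/W)(0,0,0,b,t)$, which is independent of $\mu$. If no
$Z_\tau-z_i$ were divisible by $u^k$, the first nonzero coefficient of each factor
would be independent of $\mu$. The same would hold for the product, a
contradiction.

\medskip
\noindent\textbf{3. Proof of (3).}
Take $\tau$ as in Step 2. If $\tau=1$ we are done. Otherwise, both $Z_\tau-z_i$ and
$Z_1-z_i$ are $O(u^k)$ along the arc, the latter by the definition of $k$. So
$Z_1-Z_\tau$ is $O(u^k)$ along the arc. Being monomial, it is divisible by $u^k$.
Hence so is $Z_1-z_i$.
\end{proof}

\section{Lipschitz vector fields on $S$ and on quasi-wings}\label{sec:fields}

\subsection{The coordinate vector fields}

Put $D_0=\frac1n u\,\partial_u$ and $D_\alpha=\partial_{t_\alpha}$ for
$1\le\alpha\le l$. These derivations are unaffected by ramification. For
$a\in\C^{l+1}$ write $D_a=\sum_\alpha a_\alpha D_\alpha$. We say that $u'$ is
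\emph{adjacent} to $u$ if $|u-u'|\le|u-\theta u'|$ for every $n$-th root of unity
$\theta$. Every complex number has an $n$-th root adjacent to a given $u$.

\begin{lemma}\label{lem:lip}
Let $k\ge n$, and let $\phi,\psi$ be holomorphic map germs of the form
$$
\phi=h_0(t)+u^nh_1(u,t)+u^kh_2(u,v,t),\qquad\psi=\phi+u^rh_3(u,v,t),
$$
where the $h_j$ are holomorphic and either $h_3\equiv0$ or $h_3(0)\ne0$. Let
$\omega=(u,v,t)$ and $\omega'=(u',v',t')$ be small, with $u'$ adjacent to $u$, and
put
$$
\rho=|u^n-u'^n|+\|t-t'\|+|u|^k|v-v'| .
$$
Then, for $D\in\{D_0,\dots,D_l,\partial_v\}$,
\begin{align}
\|\phi(\omega)-\phi(\omega')\|&\lesssim\rho,\label{eq:lip1}\\
\|D\phi(\omega)-D\psi(\omega')\|&\lesssim\rho+\|\phi(\omega)-\psi(\omega')\|.
\label{eq:lip2}
\end{align}
\end{lemma}

\begin{proof}
Let $R=\max(|u|,|u'|)$. For an $n$-th root of unity $\theta\ne1$, adjacency gives
$|1-\theta||u'|\le2|u-\theta u'|$. Also $|u|\le|u-\theta u'|+|u'|$, and so
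$R\lesssim|u-\theta u'|$. Multiplying over $\theta$, we get
$R^{n-1}|u-u'|\lesssim|u^n-u'^n|$. Now $\partial_v\phi=O(u^k)$,
$\partial_t\phi=O(1)$ and $\partial_u\phi=O(u^{n-1})$. Changing first $v$, then $t$,
then $u$ along segments gives \eqref{eq:lip1}.

The map $D\phi$ has the same form as $\phi$, so it also satisfies
\eqref{eq:lip1}. The hypothesis on $h_3$ gives
$\|D(\phi-\psi)\|\lesssim\|\phi-\psi\|$. Hence the left side of \eqref{eq:lip2} is
$\lesssim\rho+\|\phi(\omega')-\psi(\omega')\|$, and we conclude by
\eqref{eq:lip1}.
\end{proof}

By \eqref{eq:contact}, the lemma applies to $\phi=p_i$ and $\psi=p_j$, with $v=v'$.
Any two points of $S$ can be written as $p_i(u,t)$ and $p_j(u',t')$ with $u'$
adjacent to $u$, and then $\rho$ is at most twice their distance. By
\eqref{eq:lip2}, the formula
$$
E_a(p_i(u,t))=D_ap_i(u,t)
$$
therefore gives a well-defined vector field $E_a$ on $S$, and
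\begin{equation}\label{eq:E}
\|E_a(p)-E_a(p')\|\lesssim\|a\|\,\|p-p'\|\qquad(p,p'\in S).
\end{equation}
The defining formula also holds for $i=0$. The $x$-component of $E_a$ is $a_0x$,
and its $t$-component is $(a_1,\dots,a_l)$. As $a$ varies, $E_a(p)$ runs through the
tangent space at $p$ of the stratum, $S\setminus T$ or $T$, that contains $p$.

Next let $q=(u^n,y,z,t)$ and $p\in S$. Write $p=p_j(u',t')$ with $u'$ adjacent to
$u$. By \eqref{eq:lip1}, $\|p_j(u,t)-p\|\lesssim\|q-p\|$. Thus
\begin{equation}\label{eq:foot}
d(q)\sim\dist(q,S).
\end{equation}

\subsection{Two estimates on tangent spaces}

\begin{prop}\label{prop:estimates}
There is a constant $C$ with the following property. Let $q,q'\in\XX\setminus S$
be close to the origin, let $p$ be a foot of $q$, and let $\|a\|\le1$. Then:
\begin{enumerate}
\item[(a)] $\dist(E_a(p),T_q\XX)\le C\,d(q)$;
\item[(b)] $\dist(\xi,T_{q'}\XX)\le C\|q-q'\|$ for every $\xi\in T_q\XX$ such that
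$\|\xi-E_a(p)\|\le d(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
The data $q,q',p,a,\xi$ range over a bounded subanalytic set, and both sides of
each inequality are subanalytic functions of them. Indeed, $T_q\XX=\ker d_qf$, and
over a compact neighbourhood the graph of $(a,p)\mapsto E_a(p)$ is a finite union
of analytic images of compact semianalytic sets. Suppose that one of the
inequalities fails for every $C$ in every neighbourhood of the origin. The curve
selection lemma \cite{H73} then gives a real analytic arc of data, with $q$ and
(in case (b)) $q'$ tending to $0$, along which the ratio of the left side to the
right side is unbounded. So it suffices to prove each estimate along such an arc,
with a constant depending on the arc.

Apply Proposition \ref{prop:wing} to $q(s)$. Omitting $s$, write $q=\phi_1(\omega)$
with $\omega=(u,v,t)$. By part (3) of that proposition and \eqref{eq:contact},
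Lemma \ref{lem:lip} applies to $\phi=\phi_1$ and each $\psi=\phi_\tau$.

\medskip
\noindent\textbf{1. Proof of (a).}
Since $u^k$ divides $\phi_1-p_i$, it divides $D_a\phi_1-D_ap_i$. Also
$\|p-p_i(u,t)\|\le d(q)+\|q-p_i(u,t)\|\lesssim|u|^k$. By \eqref{eq:E},
\begin{equation}\label{eq:close}
\|D_a\phi_1(\omega)-E_a(p)\|\lesssim|u|^k\sim d(q).
\end{equation}
As $D_a\phi_1(\omega)\in T_q\XX$, this proves (a).

\medskip
\noindent\textbf{2. Proof of (b) when $d(q)\lesssim\|q-q'\|$.}
Let $p'$ be a foot of $q'$. By \eqref{eq:foot}, $d(q')\lesssim\|q-q'\|$, and hence
$\|p-p'\|\lesssim\|q-q'\|$. By \eqref{eq:E} and by (a) at $q'$,
$$
\dist(\xi,T_{q'}\XX)\le d(q)+\|E_a(p)-E_a(p')\|+\dist(E_a(p'),T_{q'}\XX)
\lesssim\|q-q'\| .
$$

\medskip
\noindent\textbf{3. Proof of (b) in the remaining case.}
Along the arc we now have $\|q-q'\|=o(|u|^k)$. Write $q'=(x_1',x_2',x_3',t')$ in the
coordinates of the quasi-wings, and let $u'$ be an $n$-th root of $x_1'$ adjacent
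to $u$. Then $|u'|\sim|u|$, because $k\ge n$. Define $v'$ by
$x_2'=A(u',t')+u'^kv'$. The second coordinates of $q'$ and $\phi_1(u',v,t')$ differ
by $u'^k(v'-v)$, so \eqref{eq:lip1} gives
$$
|u|^k|v'-v|\lesssim\|q'-q\|+\|\phi_1(u,v,t)-\phi_1(u',v,t')\|\lesssim\|q-q'\| .
$$
It follows that $\omega'=(u',v',t')\to0$, that $q'=\phi_\tau(\omega')$ for some
$\tau$, and that $\rho\lesssim\|q-q'\|$.

The vectors $D_0\phi_1,\dots,D_l\phi_1,\partial_v\phi_1$ at $\omega$ form a basis of
$T_q\XX$, as their $x_1,t,x_2$-components show. Write
$$
\xi-D_a\phi_1(\omega)=D_c\phi_1(\omega)+\gamma\,\partial_v\phi_1(\omega),
\qquad c\in\C^{l+1},\ \gamma\in\C .
$$
This vector is $O(u^k)$ by \eqref{eq:close}. Its $x_1$- and $t$-components give
$c_0u^n=O(u^k)$ and $c_\alpha=O(u^k)$ for $\alpha\ge1$. Since $D_0\phi_1=O(u^n)$, it
follows that $D_c\phi_1(\omega)=O(u^k)$. The $x_2$-component then gives
$\gamma=O(1)$. Thus $\xi=D\phi_1(\omega)$, where $D=D_{a+c}+\gamma\partial_v$ has
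bounded coefficients. The vector $D\phi_\tau(\omega')$ belongs to $T_{q'}\XX$, and by
\eqref{eq:lip2} its distance to $\xi$ is $\lesssim\|q-q'\|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The first sentence of the theorem is Lemma \ref{lem:generic}.

\subsection{The stratification is Lipschitz}

We check Proposition \ref{prop:criterion}(b) for $X^l=T$, $X^{l+1}=S$ and
$X^{l+2}=\XX$. For $j=l$, extend $w$ by a constant. Now let $j>l$,
$B=X^{j-1}\cup\{q\}$ and $q'\in X^j\setminus B$. If $L+K=0$, then $w=0$. Otherwise we
rescale $w$ so that $L+K=1$.

At every $p=(x,y,z,t)\in B\cap S$ we have
\begin{equation}\label{eq:coeff}
w(p)=E_a(p)\quad\text{for some $a$ with }\|a\|\lesssim1 .
\end{equation}
Indeed, $w(0,t)$ is tangent to $T$ and has norm at most $1$, and
$\|w(p)-w(0,t)\|\lesssim|x|$ by \eqref{eq:contact}. So the $t$-component of $w(p)$
is bounded and its $x$-component is $O(x)$.

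It is enough to find a point $p\in B$ and a vector $w(q')$, tangent to the stratum
at $q'$, such that
\begin{equation}\label{eq:goal}
\|q'-p\|\lesssim\dist(q',B),\qquad\|w(q')-w(p)\|\lesssim\|q'-p\| .
\end{equation}
For then every $p'\in B$ satisfies
$$
\|w(q')-w(p')\|\lesssim\|q'-p\|+\|p-p'\|\lesssim\|q'-p'\| .
$$
There are three cases. In the last two, the first inequality of \eqref{eq:goal}
follows from \eqref{eq:foot}.

\smallskip
\noindent\textbf{Case 1.} $j=l+1$.
Let $p$ be a point of $B$ nearest to $q'$, take $a$ from \eqref{eq:coeff}, and set
$w(q')=E_a(q')$. Then \eqref{eq:goal} follows from \eqref{eq:E}.

\smallskip
\noindent\textbf{Case 2.} $j=l+2$, and either $q\in S$ or $d(q')\le\|q-q'\|$.
Let $p$ be a foot of $q'$, and let $w(q')$ be the orthogonal projection of $w(p)$
onto $T_{q'}\XX$. Apply \eqref{eq:coeff} and Proposition \ref{prop:estimates}(a) at
$q'$.

\smallskip
\noindent\textbf{Case 3.} $j=l+2$, $q\notin S$ and $\|q-q'\|<d(q')$.
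Let $p=q$, and let $w(q')$ be the orthogonal projection of $w(q)$ onto
$T_{q'}\XX$. At a foot $\hat q$ of $q$, write $w(\hat q)=E_a(\hat q)$ as in
\eqref{eq:coeff}. Then $\|w(q)-E_a(\hat q)\|\le d(q)$. Apply Proposition
\ref{prop:estimates}(b) to $w(q)$ and $a$, both divided by $\max(1,\|a\|)$.

\smallskip
This proves assertion (1).

\subsection{Bi-Lipschitz triviality}

Assertion (2) follows by Mostowski's isotopy argument \cite{M85}, which we recall.
Let $\sigma_1,\dots,\sigma_{2l}$ be the real coordinates of $t$. By Proposition
\ref{prop:criterion}(a), applied twice, the field $\partial/\partial\sigma_m$ on $T$
extends to a stratified Lipschitz field on $\XX$. Extending each real component,
we obtain a Lipschitz field $w_m$ on a neighbourhood of the origin in $\C^{3+l}$.
The matrix $(d\sigma_m(w_{m'}))$ is Lipschitz and equals the identity at the origin.
After replacing the $w_m$ by linear combinations with Lipschitz coefficients, we
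may assume that it is the identity near the origin.

Let $\varphi_m^\sigma$ be the local flow of $w_m$. By Gronwall's inequality it is
Lipschitz jointly in the time and the point. By tangency and the uniqueness of
integral curves, the set of times at which a trajectory lies in a given stratum is
open. The set of times at which it lies in $\XX$ is therefore both open and
closed, so the flow preserves $\XX$ and its complement. For $q_0\in\C^3$ and $t$
small, put
$$
\Phi(q_0,t)=\varphi_{2l}^{\sigma_{2l}}\circ\dots\circ\varphi_1^{\sigma_1}(q_0,0).
$$
This map is Lipschitz, preserves $t$, and is the identity for $t=0$. Running the
flows backwards in the opposite order gives a Lipschitz inverse near the origin.
Finally, $\Phi(q_0,t)\in\XX$ if and only if $q_0\in\XX_0$. This completes the proof
of Theorem \ref{thm:main}. \qed

\end{document}
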